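\documentclass[a4paper,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\Sp{\mathbb S}
\newcommand\del{\partial}
\newcommand\vep{\varepsilon}
\newcommand\bA{\mathbf A}
\newcommand\bB{\mathbf B}
\newcommand\bC{\mathbf C}
\newcommand\bU{\mathbf U}
\newcommand\bb{\mathbf b}
\newcommand\be{\mathbf e}
\newcommand\bn{\mathbf n}
\newcommand\Xcal{\mathcal X}
\newcommand\Gcal{\mathcal G}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Instability and solitary waves for totally geodesic wave maps]{Nonlinear instability and solitary waves for totally geodesic wave maps in two space dimensions}
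\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we study totally geodesic wave maps on $\RR^{1+2}$ whose linearization is a stable wave--Klein--Gordon system. We first show that linear stability does not imply nonlinear stability. For certain analytic metrics on $\Sp^3$, arbitrarily close to the round one and with the same linearization, every smooth perturbation supported in the unit disc and not tangent to the geodesic reaches a fixed size in the future or in the past. We then turn to the targets for which stability is known under smooth localized perturbations, and show that asymptotic stability fails in the energy space, and in $H^s$ for all $s<3/2$. The obstruction is a family of solitary waves of arbitrarily small energy. For hyperbolic targets, where finite energy wave maps have no solitons, we construct these waves for every momentum and prove their orbital stability.
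\end{abstract}
\maketitle

\section{Introduction}
\subsection{Backgrounds and objectives}
Let $(N,h)$ be a complete Riemannian manifold of dimension $n\geq2$, and let $(t,x,y)$ be the coordinates of Minkowski space $\RR^{1+2}$. The \emph{wave maps} $\phi:\RR^{1+2}\to N$ are the formal critical points of
$$
S[\phi]=\frac12\int\big(|\phi_t|_h^2-|\phi_x|_h^2-|\phi_y|_h^2\big)\,dt\,dx\,dy .
$$
After the constants, the simplest examples are the \emph{totally geodesic} maps, which send straight lines to geodesics. They have infinite energy and do not decay. Duan, Ma and Zhang \cite{DMZ} asked whether they are stable among all wave maps.

The existing answers are positive and concern maps whose image is one geodesic. Abbrescia and Chen \cite{AC} treated space forms of the favourable sign in three or more space dimensions. Duan and Ma \cite{DM} and Dong and Wyatt \cite{DW} reached two dimensions, the latter for compactly supported perturbations small in $H^4\times H^3$. The most general result is \cite{DMZ}. It allows weighted data and any target which is locally symmetric along the geodesic, provided that the Klein--Gordon masses are positive and non-resonant. In all these works the perturbation disperses. Two questions remain.
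\begin{itemize}
\item[(Q1)] Does linear stability by itself imply nonlinear stability?
\item[(Q2)] For the targets above, do perturbations of small energy disperse?
\end{itemize}
The energy norm is critical in $\RR^{1+2}$, and for constant maps the answer to (Q2) is the small energy theory of Tao \cite{Tao} and Tataru \cite{Tat}. In negative curvature one could hope for more, since there finite energy wave maps of any size are global and scatter \cite{KS,ST}. Our objective is to show that the answer to both questions is no, and to construct the solitary waves which obstruct (Q2).

\subsection{Notation and main results}
A totally geodesic map of rank one can be written $\varphi=\gamma\circ\ell$, with $\gamma$ a unit speed geodesic and $\ell\neq0$ linear \cite{DMZ}. After a spatial rotation,
\begin{equation}\label{ell}
\ell=a_0t+a_1x,\qquad a_0a_1\geq0,\qquad \rho:=a_1^2-a_0^2 .
\end{equation}
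In particular $a_0+a_1\neq0$. The map is space-like, null or time-like according as $\rho>0$, $\rho=0$ or $\rho<0$. Let $\kappa=R(\cdot,\dot\gamma)\dot\gamma$, acting on $\dot\gamma^\perp$. In a parallel frame, the tangential and normal parts of a linearized perturbation satisfy
$$
\Box w=0,\qquad \Box v-\rho\kappa v=0,\qquad \Box:=\del_t^2-\Delta .
$$

\begin{definition}
The map $\varphi$ is \emph{linearly stable} if $\kappa$ is parallel along $\gamma$ and $-\rho\kappa$ is positive definite. The square roots $m_i$ of the eigenvalues of $-\rho\kappa$ are the masses. They are \emph{non-resonant} if $m_i+m_j\neq m_k$ for all $i,j,k$. The geodesic $\gamma$ is an \emph{axis} if $N$ has a Killing field $Y$ with $Y=\dot\gamma$ and $\nabla Y=0$ along $\gamma$.
\end{definition}

All geodesics of symmetric spaces are axes, and so are the equators of surfaces of revolution. An axis satisfies the local symmetry condition of \cite{DMZ}, namely
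\begin{equation}\label{locsym}
\nabla_{\dot\gamma}\nabla^jR=0\quad\text{along }\gamma,\qquad j\geq0 .
\end{equation}
The converse holds for simply connected analytic $N$ by Nomizu's extension theorem \cite{No}; we shall not need it.

\begin{theorem}[Instability, rough version]\label{rough1}
There are analytic metrics on $\Sp^3$, arbitrarily close to the round one, with a closed geodesic $\gamma$ such that $\varphi=\gamma(t)$ has the same linearization as in the round sphere, and is thus linearly stable and non-resonant, but has the following property. Every smooth perturbation supported in the unit disc and not tangent to $\gamma$ leaves a fixed $C^1$ neighbourhood of $\varphi$ in finite positive or negative time.
\end{theorem}

\begin{theorem}[Solitary waves, rough version]\label{rough2}
Let $\gamma$ be an axis and let $\varphi$ be linearly stable.
\begin{enumerate}
\item There are smooth perturbations, supported in the unit disc and arbitrarily small in $H^s\times H^{s-1}$ for $s<3/2$, which never disperse.
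\item The map $\varphi$ carries smooth solitary waves of arbitrarily small energy.
\item If $N=\HH^n$ and $\ell=x$, solitary waves exist for every momentum and form orbitally stable sets in the energy space.
\end{enumerate}
\end{theorem}

The precise statements are Theorems \ref{thm-inst}, \ref{thm-nondisp}, \ref{thm-small} and \ref{thm-hyp}. Dispersion also fails in the two cases left aside in \cite{DMZ}, and there at every level of regularity: for null maps (Theorem \ref{thm-nondisp}), and for an example with resonant masses, in the weighted norm of \cite{DMZ} itself (Proposition \ref{prop-res}). Maps of higher rank into symmetric spaces are treated in Corollary \ref{cor-sym}.

We do not prove that the solutions in Theorem \ref{rough1} become singular after leaving the neighbourhood. We also do not decide whether the exponent $3/2$ is optimal.

\subsection{Main difficulties and strategy of proof}
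Time-periodic coefficients can destabilize a wave map through linear parametric resonance; see \cite{NY} for a periodic metric on the domain. In Theorem \ref{rough1} the linear part has constant coefficients, so the mechanism must be nonlinear. We let the cubic part of the metric rotate along $\gamma$ at the Klein--Gordon frequency. The normal component then behaves like a solution of $iu_t+\Delta u=|u|^2$, for which two dimensions are critical in the sense of Fujita. For that equation, small data blow-up was proved in \cite{IW} and an exponential lifespan bound in \cite{IS}, by the test function method (cf. \cite{Zh}), which we borrow. The difficulty is that the wave map nonlinearity has no sign, and that it involves a slowly decaying tangential wave. We deform the round metric along the Hopf fibres in such a way that one Noether current acquires an exact source term of one sign.

Theorem \ref{rough2} rests on the observation that the energy $E$ and the momentum $P$ of the perturbation need not satisfy $P\leq E$, although dispersed waves do. For a wave of frequency $k$ moving in the $x$ direction, the quadratic part of $E-P$ is smaller than $E$ by a factor $k^{-2}$. The cubic wave--Klein--Gordon interaction overcomes it at amplitude $k^{-1}$, which corresponds to size one in $H^{3/2}$.

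We then minimize $E$ at given $P$, using concentration-compactness \cite{Li} and the stability argument of \cite{CL}. The closest models are the travelling waves of the Gross--Pitaevskii equation \cite{BGS,CM}; see also \cite{JLW} for the Landau--Lifshitz equation and \cite{CH,We} for non-scattering Schr\"odinger maps. Our functional is quasilinear and of critical growth, and $P$ is of the same order as $E$, so minimizing sequences can lose momentum locally. The point is that such a loss costs one unit of energy per unit of momentum, while a minimizer pays strictly less.

\subsection{Organization of the article}
Part 1 contains the proof of Theorem \ref{rough1}. In Part 2 we introduce $E$ and $P$ and prove the failure of dispersion. Part 3 is devoted to the solitary waves.

\subsection{Convention}
The index $\alpha$ ranges over $0,1,2$ and the index $a$ over $1,2$. For maps and functions, $\nabla$ is the spatial gradient and $\del=(\del_t,\nabla)$. Single integrals and the norms $\|\cdot\|_q$ are taken over $\RR^2$, and $B_R$ is a disc of radius $R$. We write $A\lesssim B$ for $A\leq CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. Finite speed of propagation for smooth wave maps is used freely.

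\part{Linear stability does not imply nonlinear stability.}

\section{A deformation of the round sphere}
\subsection{Construction of the metric}
Let $\Sp^3\subset\CC^2$ carry the round metric $h_0$. Let $H(\zeta)=i\zeta$ be the Hopf field, $\theta=h_0(H,\cdot)$, and
$$
z=p+iq=2\bar\zeta_1\zeta_2,\qquad r=|\zeta_1|^2-|\zeta_2|^2 .
$$
Then $p^2+q^2+r^2=1$ and $h_0=\theta^2+\frac14(dp^2+dq^2+dr^2)$. For $0<\lambda<1$ we set
\begin{equation}\label{hlambda}
h_\lambda=F\theta^2+\tfrac14(dp^2+dq^2+dr^2),\qquad F=1+\lambda p(p^2+q^2).
\end{equation}
The field $H$ is Killing for $h_\lambda$. The tensor $h_\lambda-h_0$ vanishes to third order along $\gamma(s)=(e^{is},0)$, so the connection and the curvature along $\gamma$ are those of $h_0$. Hence $\varphi=\gamma(t)$ is totally geodesic and linearly stable, with masses $1,1$. Condition \eqref{locsym} holds for $j=0$. In this part all constants may depend on $\lambda$.

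For a wave map $\phi=(\phi_1,\phi_2)$ into $(\Sp^3,h_\lambda)$, let $T_+$ be the supremum of the $T\geq0$ such that $\phi$ is smooth on $[0,T)\times\RR^2$ and satisfies there
\begin{equation}\label{trap}
|\phi_2|+|\phi_t-i\phi|+|\nabla\phi|\leq1/10 ,
\end{equation}
the norms being those of $\CC^2$. Define $T_-$ in the same way with $(-T,0]$. The left-hand side of \eqref{trap} is at most $C\|\phi-\varphi\|_{C^1}$, and it does not see a drift along $\gamma$. Finally put
$$
X(\zeta)=(-\zeta_2,\zeta_1),\qquad G=\int h_\lambda(X,\phi_t)\big|_{t=0}.
$$

\begin{theorem}[Instability, PDE version]\label{thm-inst}
Suppose that the Cauchy data of $\phi$ are smooth and agree with those of $\varphi$ outside the unit disc, and that $(\phi_2,\del_t\phi_2)|_{t=0}\not\equiv0$. If $\pm G\geq0$, then $T_\pm<\infty$. If $\pm G>0$, then $T_\pm\leq Ce^{C/|G|}$.
\end{theorem}

For instance, the data $\phi(0)=(1,0)$, $\phi_t(0)=(i,\vep g)$ with $g\in C_c^\infty(B_1;\RR)$ and $\int g=1$ have $G=\vep$. For $\lambda=0$ and small $\vep$, the same data give a global solution converging to $\varphi$ \cite{DM,DW}.

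\subsection{Basic identities}
We regard $p,q,r,z$ as functions on spacetime by composing with $\phi$, and set
$$
J_\alpha=h_\lambda(X,\del_\alpha\phi),\qquad\theta_\alpha=\theta(\del_\alpha\phi),\qquad
\be=|\phi_t-H|_{h_\lambda}^2+|\nabla\phi|_{h_\lambda}^2 .
$$
At time $t\geq0$ the functions $z,J_\alpha,\be$ vanish outside $B_{1+t}$.

\begin{lemma}\label{lem-id}
For $0\leq t<T_+$,
\begin{gather}
\del_tJ_0-\del_1J_1-\del_2J_2\geq\tfrac\lambda2|z|^2,\label{div}\\
|J_0-\tfrac12\del_tp|\lesssim|z|,\qquad|J_a-\tfrac12\del_ap|\lesssim|z|\,\be^{1/2},\label{J}\\
\int\be\lesssim1+\int|z|^2 .\label{en}
\end{gather}
\end{lemma}
\begin{proof}
The flow of $X$ lies in $SU(2)$, so it preserves $h_0$ and $\theta$. Direct calculation gives
$$
Xp=2r,\qquad Xq=0,\qquad Xr=-2p,\qquad\theta(X)=-q .
$$
Thus $\mathcal L_Xh_\lambda=(XF)\theta^2=2\lambda r(3p^2+q^2)\theta^2$. By the wave map equation, the divergence of $J$ is the Lorentzian trace of $\frac12\phi^*\mathcal L_Xh_\lambda$, that is,
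$$
\del_tJ_0-\del_1J_1-\del_2J_2=\lambda r(3p^2+q^2)(\theta_0^2-\theta_1^2-\theta_2^2).
$$
By \eqref{trap}, $r\geq0.98$, $\theta_0\geq0.9$ and $\theta_1^2+\theta_2^2\leq0.01$. This proves \eqref{div}. Next,
$$
J_\alpha=-qF\theta_\alpha+\tfrac12(r\del_\alpha p-p\del_\alpha r).
$$
Since $|r-1|\leq|z|^2$ and $|\theta_a|+|\del p|+|\del r|\lesssim\be^{1/2}\lesssim1$, we get \eqref{J}.

Finally, the energy $\frac12\int(|\del\phi|^2_{h_\lambda}-1)$ and the charge $\int(h_\lambda(H,\phi_t)-1)$ are conserved. Their difference is $\frac12\int(\be-F+1)$. It is $O(1)$ at $t=0$, and $|F-1|\leq|z|^2$. This proves \eqref{en}.
\end{proof}

\section{Proof of Theorem \ref{thm-inst}}
Complex conjugation is an isometry of $h_\lambda$ which preserves $X$. So $\phi(t)\mapsto\overline{\phi(-t)}$ fixes $\varphi$, exchanges $T_+$ and $T_-$, and changes the sign of $G$. We may therefore assume that $G\geq0$ and $T_+>0$. Note that $G\lesssim1$.

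Let $\chi\geq0$ be smooth, equal to $1$ on $\{0\}\times B_1$, with $\chi_t=0$ at $t=0$, and zero from some time $T'<T_+$ on. Multiply \eqref{div} by $\chi$ and integrate by parts. Inserting \eqref{J} and integrating by parts once more in the terms $\del_\alpha p$, we obtain
\begin{equation}\label{test}
G+\iint_{t\geq0}\chi|z|^2\lesssim\iint_{t\geq0}|z|\big(|\chi_t|+|\Box\chi|+|\nabla\chi|\,\be^{1/2}\big).
\end{equation}
Fix a smooth $\chi_0:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{Estimate in the light cone}
Let $1\leq T<T_+/2$ and $\chi=\chi_0(t/T)^4$. Then $|\chi_t|+|\Box\chi|\lesssim T^{-1}\chi^{1/2}$, and the support of $\chi z$ in $\{t\geq0\}$ has volume $O(T^3)$. The right-hand side of \eqref{test} is thus at most $CT^{1/2}(\iint\chi|z|^2)^{1/2}$. Together with \eqref{en}, this gives
\begin{equation}\label{cone}
\int_0^T\!\!\int\big(|z|^2+\be\big)\lesssim T .
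\end{equation}

\subsection{Estimate in parabolic regions}
Let $1\leq T<T_+/4$, $Q_T=[0,T]\times B_{\sqrt T}$ and $\chi=\chi_0(t/T)\chi_0((x^2+y^2)/T)$. The derivatives of $\chi$ are supported in $Q_{2T}\setminus Q_T$, which has volume $O(T^2)$, and
$$
|\chi_t|+|\Box\chi|\lesssim T^{-1},\qquad|\nabla\chi|\lesssim T^{-1/2}.
$$
By \eqref{cone} with $2T$ in place of $T$, the bracket in \eqref{test} is bounded in spacetime $L^2$, uniformly in $T$. Hence
\begin{equation}\label{parab}
G+\iint_{Q_T}|z|^2\lesssim\Big(\iint_{Q_{2T}\setminus Q_T}|z|^2\Big)^{1/2}.
\end{equation}

\subsection{Conclusion}
Put $\beta_j=C_1^{-1}\big(G+\iint_{Q_{2^j}}|z|^2\big)$ with $C_1$ large. By \eqref{cone} and \eqref{parab},
$$
\beta_j\leq2^j\quad\text{if }2^{j+1}<T_+,\qquad\qquad\beta_{j+1}\geq\beta_j+\beta_j^2\quad\text{if }2^{j+2}<T_+ .
$$
When $0<\beta_j\leq2$, the second inequality gives $1/\beta_{j+1}\leq1/\beta_j-1/3$.

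Let $G>0$ and $m=\lceil3C_1/G\rceil$, and suppose that $T_+>2^{2m+1}$. Since $1/\beta_0\leq m/3$, we must have $\beta_m>2$. Then $\beta_{2m}>2^{2^m}\geq2^{2m}$, a contradiction. So $T_+\leq2^{2m+1}$.

Let $G=0$ and suppose that $T_+=\infty$. By the assumption on the data, some $\beta_j$ is positive. The sequence then eventually exceeds $2$ and grows doubly exponentially, which is again impossible. \qed

\part{Failure of dispersion.}

\section{Formulation in geodesic normal coordinates}
From now on $\gamma$ is an axis, with Killing field $Y$.

\subsection{The metric near an axis}
Let $e_2,\dots,e_n$ be a parallel orthonormal frame of $\dot\gamma^\perp$, and let $\sigma(u,v)=\exp_{\gamma(u)}(\sum v^je_j)$. Since $\nabla Y=0$ along $\gamma$, the flow of $Y$ preserves the frame. So $\sigma_*\del_u=Y$, the map $\sigma$ is a local diffeomorphism on some tube $\RR\times\{|v|<r_0\}$, and $\sigma^*h$ depends only on $v$. We denote this metric by $h$ as well, and the Euclidean metric by $\delta$. Put
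$$
F=h(\del_u,\del_u),\qquad\omega=h(\del_u,\cdot)-du,
$$
so that $\omega(\del_u)=F-1$. The usual expansion in these coordinates reads
\begin{equation}\label{fermi}
h=\delta+O(|v|^2),\qquad\omega=O(|v|^2),\qquad F=1-\kappa v\cdot v+O(|v|^3).
\end{equation}
Perturbations of $\varphi$ are written, and their Sobolev norms measured, in the form
\begin{equation}\label{pert}
\phi=\sigma(\ell+w,v),\qquad\psi=(w,v).
\end{equation}
Up to a constant and a divergence, the Lagrangian is
\begin{equation}\label{lag}
\tfrac12\big(|\psi_t|_h^2-|\nabla\psi|_h^2-\rho(F-1)\big)+a_0\omega(\psi_t)-a_1\omega(\psi_x).
\end{equation}

\subsection{Energy and momentum}
We define
\begin{equation}\label{EP}
\begin{aligned}
E&=\int\Big(\tfrac12\big(|\psi_t|_h^2+|\nabla\psi|_h^2+\rho(F-1)\big)+a_1\omega(\psi_x)\Big),\\
P&=-\int\big(h(\psi_t,\psi_x)+a_0\omega(\psi_x)\big).
\end{aligned}
\end{equation}
Their difference is
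\begin{equation}\label{E-P}
E-P=\frac12\int\big(|\psi_t+\psi_x|_h^2+|\psi_y|_h^2+\rho(F-1)\big)+(a_0+a_1)\int\omega(\psi_x).
\end{equation}

\begin{lemma}\label{lem-cons}
Let $\phi$ be a smooth wave map whose data agree with those of $\varphi$ outside a compact set. Then $E$ and $P$ take the same values at all times at which $\phi$ has the form \eqref{pert} with $\psi$ compactly supported. The map may leave the tube at other times.
\end{lemma}
\begin{proof}
The stress-energy tensor and the current $h(Y,\del_\alpha\phi)$ are divergence free, and constant outside a cone. Hence
$$
\mathcal E=\frac12\int(|\del\phi|_h^2-a_0^2-a_1^2),\qquad
\mathcal P=-\int(h(\phi_t,\phi_x)-a_0a_1),\qquad
Q=\int(h(Y,\phi_t)-a_0)
$$
are conserved. Inserting \eqref{pert} and using $\int w_x=0$, we find $E=\mathcal E-a_0Q$ and $P=\mathcal P+a_1Q$.
\end{proof}

\subsection{Data with more momentum than energy}
Suppose that $\kappa\neq0$, and let $\bn$ be a unit eigenvector with eigenvalue $\kappa_0\neq0$. Fix $V,W\in C_c^\infty(B_1)$ with $V\neq0$ and $W=\pm x$ on the support of $V$. The sign is chosen so that $\pm(a_0+a_1)\kappa_0>0$. For $k,R\geq1$ and small $\vep>0$, consider the data
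\begin{equation}\label{data}
\psi=\vep\,(W,V\bn)(kx,y/R),\qquad\psi_t=-\psi_x .
\end{equation}

\begin{lemma}\label{lem-data}
There are constants $c_0,C>0$ such that the data \eqref{data} satisfy
$$
P\simeq\vep^2kR,\qquad E-P\leq C\vep^2k^{-1}(R^{-1}+|\rho|R)-c_0\vep^3R .
$$
In particular, if $R=1$ and $\vep=K/k$ with $K$ a large fixed constant, then
\begin{equation}\label{gap}
P\simeq k^{-1},\qquad P-E\gtrsim k^{-3}\qquad\text{as }k\to\infty .
\end{equation}
\end{lemma}
\begin{proof}
Since $v$ has a fixed direction, $\omega(\psi_x)-(F-1)w_x$ is the $x$-derivative of a compactly supported function. By \eqref{fermi},
$$
\int\omega(\psi_x)=\vep^3R\big(\mp\kappa_0\|V\|_2^2+O(\vep)\big).
$$
Moreover $\int|\psi_x|_h^2\simeq\vep^2kR$, $\int|\psi_y|_h^2\lesssim\vep^2/(kR)$ and $\int|F-1|\lesssim\vep^2R/k$. We conclude by \eqref{EP} and \eqref{E-P}.
\end{proof}

\section{Perturbations which do not disperse}
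\subsection{Linearly stable maps and null maps}
Let $d(t)=\dist(\phi(t,\cdot),\varphi(t,\cdot))$. In this section, infima in $t$ are taken over the maximal interval of smooth existence.

\begin{theorem}\label{thm-nondisp}
Let $\gamma$ be an axis.
\begin{enumerate}
\item If $\varphi$ is linearly stable, there is a sequence of smooth perturbations supported in $B_1$, tending to zero in $H^s\times H^{s-1}$ for every $s<3/2$, each of which satisfies $\inf_t\|d(t)\|_\infty>0$.
\item If $\varphi$ is null and $\kappa\neq0$, there is a sequence of smooth compactly supported perturbations, tending to zero in $H^s\times H^{s-1}$ for every $s$, each of which satisfies $\inf_t(\|d(t)\|_\infty+\|d(t)\|_4)>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a small $\eta>0$. It suffices to consider times at which $\|d(t)\|_\infty\leq\eta$. At such a time \eqref{pert} holds with $\psi$ compactly supported and $|\psi|\simeq d$, so Lemma \ref{lem-cons} applies.

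(1) Take the data of \eqref{gap}. For $1\leq s<3/2$ their norm is $O(k^{s-3/2})$. We have $\rho(F-1)\simeq|v|^2$ and $|\omega(\psi_x)|\lesssim|v|^2|\psi_x|$. For small $\eta$, \eqref{EP} therefore gives $\|\del\psi\|_2^2+\|v\|_2^2\lesssim E$. Then \eqref{E-P} gives $P-E\lesssim\|d(t)\|_\infty E$. As $E<P$, we get $\|d(t)\|_\infty\gtrsim k^{-2}$.

(2) Take \eqref{data} with $k=1$, $\vep=KR^{-2}$ and $K$ large. Then $P>E$, and every Sobolev norm is $O(R^{-3/2})$ as $R\to\infty$. Since $a_0=a_1$,
$$
E+P=\frac12\int\big(|\psi_t-\psi_x|_h^2+|\psi_y|_h^2\big).
$$
In the last term of \eqref{E-P} write $2\psi_x=(\psi_t+\psi_x)-(\psi_t-\psi_x)$, and absorb the first piece by Young's inequality. This yields
$$
0<P-E\lesssim\|v\|_4^4+\|v\|_4^2(E+P)^{1/2},
$$
so $\|d(t)\|_4$ is bounded below.
\end{proof}

\subsection{An example with mass resonance}
In \cite{DMZ} the normal component is small in the norm
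\begin{equation}\label{weighted}
\sum_{|I|\leq m}\big\|\langle(x,y)\rangle^{\nu+|I|}\nabla^I(v,\del v)\big\|_2,\qquad m\geq4,\quad\tfrac12<\nu<1,
\end{equation}
and it decays uniformly. We show that this is false without non-resonance. The role of $P$ is played by an internal charge, as for Coleman's Q-balls \cite{Co}. Let $N=\RR\times\CC^2$, $\ell=x$, $\gamma(u)=(u,0)$ and
$$
h=F\,du^2+|dv|^2,\qquad F=1+|v_1|^2+3|v_2|^2+|v_2-v_1^2|^2 .
$$
Then $\gamma$ is an axis, and $\varphi$ is linearly stable with masses $1,1,2,2$.

\begin{proposition}\label{prop-res}
For this target there are smooth compactly supported perturbations with $w=w_t=0$ initially, arbitrarily small in \eqref{weighted}, for which $\inf_t\|v(t)\|_\infty>0$.
\end{proposition}
\begin{proof}
The field $Y'=(iv_1,2iv_2)$ is Killing, so $Q'=\int h(Y',v_t)$ is conserved. Completing the square in $w_x$ in \eqref{EP} gives $E\geq\frac12\int(|v_t|^2+1-F^{-1})$. Also $1-F^{-1}=|Y'|^2+O(|v|^3)$. Hence, whenever $\|v\|_\infty$ is small,
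$$
Q'-E\leq\frac12\int\big(|Y'|^2-1+F^{-1}\big)\lesssim\|v\|_\infty E .
$$
Take $v_1=v_2=KR^{-2}V(\cdot/R)$ and $v_t=Y'(v)$, with $V\in C_c^\infty$ nonnegative and nonzero. Then
$$
E-Q'=\frac12\int\big(|\nabla v|^2+F-1-|Y'|^2\big)=R^{-4}\Big(K^2\|\nabla V\|_2^2-K^3\int V^3\Big)+O(R^{-6}).
$$
This is negative for a large fixed $K$ and all large $R$, while \eqref{weighted} is $O(R^{\nu-1})$.
\end{proof}

\part{Solitary waves.}

\section{The variational problem}
\subsection{Objective of this part}
A \emph{solitary wave} of speed $c$ is a smooth wave map of the form
\begin{equation}\label{sol}
\phi=\sigma\big(\ell+w(x-ct,y),\,v(x-ct,y)\big),\qquad\nabla w\in L^2,\quad0\neq v\in H^1 .
\end{equation}

\begin{theorem}\label{thm-small}
Let $\gamma$ be an axis and let $\varphi$ be linearly stable. For every small $\mu>0$ there is a solitary wave with
$$
P=\mu,\qquad\|\del\psi\|_2^2+\|v\|_2^2\simeq\mu,\qquad P-E\simeq\mu^3,\qquad1-c\simeq\mu^2,\qquad\|v\|_\infty\lesssim\mu .
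$$
\end{theorem}

For the next statement, the energy space $\Xcal$ and the set $\Gcal_\mu\subset\Xcal$ of minimizers of $E$ under the constraint $P\geq\mu$ are defined below.

\begin{theorem}\label{thm-hyp}
Let $N=\HH^n$, $\ell=x$ and $\mu>0$.
\begin{enumerate}
\item The set $\Gcal_\mu$ is nonempty and compact modulo translations. Its elements are the data of solitary waves with $P=\mu$ and $0<c<1$. One has $1-c\simeq\mu^2$ as $\mu\to0$, and $c\lesssim\mu^{-1}\log^2\mu$ as $\mu\to\infty$.
\item For every $\vep>0$ there is $\vep'>0$ such that any smooth compactly supported perturbation which starts within distance $\vep'$ of $\Gcal_\mu$ is global and stays within distance $\vep$ of $\Gcal_\mu$ for all $t\in\RR$. Such perturbations exist for every $\vep'>0$.
\end{enumerate}
\end{theorem}

\subsection{Two model metrics}
We treat simultaneously two metrics on $\RR\times\RR^{n-1}$, both independent of $u$.

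\emph{Case H.} Here $N=\HH^n$, $a_0=0$, $a_1=1$. The map $\sigma$ is a global diffeomorphism, and
$$
h=\cosh^2|v|\,du^2+(d|v|)^2+\sinh^2|v|\,\big|d(v/|v|)\big|^2 .
$$

\emph{Case T.} In the setting of Theorem \ref{thm-small}, we replace $h$ by the truncated metric
$$
\delta+\chi_0(|v|/\eta)(h-\delta)+\big(1-\chi_0(|v|/\eta)\big)\operatorname{sgn}(\rho)\,\eta^2du^2 ,
$$
and keep the notation $h,F,\omega$. By \eqref{fermi} and linear stability, uniformly for small $\eta$,
\begin{equation}\label{trunc}
|h-\delta|\lesssim\min(|v|,\eta)^2\simeq\rho(F-1),\qquad|\del_vh|\lesssim\min(|v|,\eta).
\end{equation}
The metric is constant and diagonal for $|v|\geq2\eta$. We fix $\eta$ small; later constants may depend on it.

Viewing $h$ as a positive matrix, set $\bb=h^{-1/2}\omega$ and $M=\rho(F-1)-a_1^2|\bb|^2$. In Case H, $\bb=(\sinh|v|\tanh|v|,0)$ and $M=\tanh^2|v|$. In both cases,
\begin{equation}\label{model}
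\begin{gathered}
\delta\lesssim h(sv)\lesssim h(v)\lesssim e^{C|v|}\delta\quad(0\leq s\leq1),\qquad M\simeq\min(|v|^2,1),\\
\bb(0)=0,\qquad|\del_v\bb|+|\del_vM|\lesssim|v|e^{C|v|}.
\end{gathered}
\end{equation}

\subsection{Functional spaces}
A \emph{state} is a pair $Z=(\psi,\dot\psi)$ with $\psi=(w,v)\in H^1_{loc}$, $w$ being taken modulo constants, and $\dot\psi$ measurable. We put
$$
\bU=(\bA,\bB,\bC)=\big(h^{1/2}\dot\psi,\ h^{1/2}\psi_x,\ h^{1/2}\psi_y\big).
$$
The energy space $\Xcal$ consists of the states with $(v,\bU)\in L^2$, with the $L^2$ distance between these quantities. Formulas \eqref{EP} become
\begin{equation}\label{EP2}
E=\frac12\int\big(|\bA|^2+|\bB+a_1\bb|^2+|\bC|^2+M\big),\qquad P=-\int(\bA+a_0\bb)\cdot\bB .
\end{equation}

Recall the inequality $\|v\|_q\leq C\sqrt q\,\|v\|_2^{2/q}\|\nabla v\|_2^{1-2/q}$ for $q\geq2$ \cite{Oz}. Apply it to $v(\tau x,y/\tau)$, optimize in $\tau$, and sum the exponential series. For fixed $q\geq2$ and $K\geq0$, and for $\|\nabla v\|_2$ bounded, this gives
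\begin{equation}\label{MT}
\int|v|^qe^{K|v|}\lesssim\|v\|_2^2\big(\|v_x\|_2\|v_y\|_2\big)^{q/2-1}.
\end{equation}
By \eqref{model}, \eqref{MT} and H\"older's inequality, if $v_j$ is bounded in $H^1$ and converges to $v$ in $L^2$, then $\bb(v_j)\to\bb(v)$ in $L^2$ and $M(v_j)\to M(v)$ in $L^1$. The same holds locally. In particular $E$ and $P$ are finite and continuous on $\Xcal$.

\begin{lemma}\label{lem-basic}
Let $E\leq E_0$ and $D=\|v\|_2^2+\|\bC\|_2^2$. With constants depending on $E_0$,
\begin{gather}
\|v\|_2^2+\|\bU\|_2^2\simeq E,\qquad\|\bb\|_2^2\lesssim\min\big(\|v\|_4^2,\ E^{1/2}\|v\|_2^2\|\bC\|_2\big),\label{coer}\\
P-E+C^{-1}D\leq CE^{1/2}\|\bb\|_2 .\label{key}
\end{gather}
If moreover $P\geq E$, then $P-E+D\lesssim E^3$.
\end{lemma}
\begin{proof}
We first note that $\|\nabla v\|_2^2\lesssim E$. In Case H this holds because $\bb$ has no $v$-component, and in Case T because $|\bb|^2\lesssim M$. The Sobolev inequality $\|g\|_2\lesssim\|\nabla g\|_1$ with $g=(|v|-1)_+$ gives
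$$
\|g\|_2^2\lesssim|\{|v|>1\}|\,\|\nabla v\|_2^2 .
$$
Hence $\|v\|_2^2\lesssim\int M\leq2E$. Now \eqref{MT} and the Cauchy--Schwarz inequality give the two bounds on $\bb$, and the rest of \eqref{coer} follows from \eqref{EP2}. Inequality \eqref{key} follows from \eqref{E-P}, since $\rho(F-1)\geq M$ and $\omega(\psi_x)=\bb\cdot\bB$. The right-hand side of \eqref{key} is $O(E^{3/4}D^{3/4})$, which implies the last assertion.
\end{proof}

\subsection{The minimal energy}
For $\mu>0$ let
$$
e(\mu)=\inf\{E(Z):Z\in\Xcal,\ P(Z)\geq\mu\},
$$
and let $\Gcal_\mu$ be the set of minimizers. We shall use the dilation $Z^\tau(x,y)=Z(x,y/\tau)$, which satisfies
\begin{equation}\label{dil}
P(Z^\tau)=\tau P(Z),\qquad E(Z^\tau)=\tau E(Z)-\tfrac12(\tau-\tau^{-1})\|\bC\|_2^2 .
\end{equation}

\begin{lemma}\label{lem-e}
The ratio $e(\mu)/\mu$ lies in $(0,1)$ and is strictly decreasing. For small $\mu$, $\mu-e(\mu)\gtrsim\mu^3$.
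\end{lemma}
\begin{proof}
Since $P\lesssim E$ when $E\leq1$, we have $e(\mu)>0$. The momentum in \eqref{gap} depends continuously on $k$, so it takes all small positive values. This gives the last assertion. By \eqref{dil}, $e(\tau\mu)\leq\tau e(\mu)$ for $\tau>1$, so $e(\mu)<\mu$ for all $\mu$. Along a minimizing sequence $P-E$ is therefore bounded away from zero, and so is $\|\bC\|_2$ by Lemma \ref{lem-basic}. Now \eqref{dil} gives $e(\tau\mu)<\tau e(\mu)$.
\end{proof}

Fix $\mu$, and let $\Lambda=e(\mu)/\mu<1$ and $m(s)=\Lambda\min(s_+,\mu)$. The function $m$ is continuous, nondecreasing and subadditive. Lemma \ref{lem-e} shows that
\begin{equation}\label{lower}
E(Z)\geq m(P(Z)),\quad\text{with strict inequality if }Z\neq0\text{ and }P(Z)<\mu .
\end{equation}

\section{Compactness of minimizing sequences}

\begin{proposition}\label{prop-comp}
Let $Z_j\in\Xcal$ satisfy $\limsup E(Z_j)\leq e(\mu)$ and $\liminf P(Z_j)\geq\mu$. Then, after translations, a subsequence converges in $\Xcal$ to an element of $\Gcal_\mu$.
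\end{proposition}
\begin{proof}
We pass to subsequences without mention.

\emph{Step 1: a nonzero weak limit.} Since $e(\mu)<\mu$, Lemma \ref{lem-basic} bounds $\|v_j\|_4$ from below. Summing the Gagliardo--Nirenberg inequality over the unit squares $\mathcal Q$ of a grid gives $\|v\|_4^4\lesssim\sup_{\mathcal Q}\|v\|_{L^2(\mathcal Q)}^2\|v\|_{H^1}^2$. So after translations $v_j\to v\neq0$ in $L^2_{loc}$, and $(\dot\psi_j,\nabla\psi_j)$ converges weakly in $L^2$ to $(\dot\psi,\nabla\psi)$ for some state $Z$. By \eqref{model} and \eqref{MT}, $h^{1/2}(v_j)\to h^{1/2}(v)$ in $L^2_{loc}$. Thus $\bU_j\rightharpoonup\bU$ in $L^2$, and $0\neq Z\in\Xcal$.

A diagonal argument gives radii $R_j'\to\infty$ such that
$$
\|v_j-v\|_{L^2(B_{R_j'})}+\|\bb(v_j)-\bb(v)\|_{L^2(B_{R_j'})}+\|M(v_j)-M(v)\|_{L^1(B_{R_j'})}\to0 .
$$
By the pigeonhole principle there is $R_j\in[(R_j')^{1/2},R_j'/2]$ such that the annulus $\mathcal A_j=B_{2R_j}\setminus B_{R_j}$ satisfies
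\begin{equation}\label{ann}
\int_{\mathcal A_j}\big(|v_j|^2+|\bU_j|^2\big)\to0 .
\end{equation}
By \eqref{MT} and the Cauchy--Schwarz inequality, also $\int_{\mathcal A_j}|v_j|^2e^{K|v_j|}\to0$ for every $K$. Hence $\mathcal A_j$ contributes $o(1)$ to $E(Z_j)$ and $P(Z_j)$.

\emph{Step 2: the inner region.} Let $L_j=\frac12\|\mathbf 1_{B_{R_j}}\bU_j-\bU\|_2^2$. In \eqref{EP2}, restricted to $B_{R_j}$, all terms pass to the limit except $\frac12|\bU|^2$ and $-\bA\cdot\bB$. Expanding these two around the weak limit, we see that $B_{R_j}$ contributes $E(Z)+L_j+o(1)$ to the energy, and at most $P(Z)+L_j+o(1)$ to the momentum.

\emph{Step 3: the outer region.} Let $\chi_j=1-\chi_0(|(x,y)|/R_j)$, let $\bar w_j$ be the mean of $w_j$ on $\mathcal A_j$, and define $Z_j'$ by
$$
\psi_j'=\chi_j\,(w_j-\bar w_j,v_j),\qquad\dot\psi_j'=\chi_j\dot\psi_j .
$$
This state vanishes on $B_{R_j}$ and equals $Z_j$ outside $B_{2R_j}$. On $\mathcal A_j$ we have $|v_j'|\leq|v_j|$ and, by \eqref{model},
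$$
|\bU_j'|^2\lesssim|\bU_j|^2+R_j^{-2}e^{C|v_j|}\big(|v_j|^2+|w_j-\bar w_j|^2\big).
$$
The Poincar\'e--Sobolev inequality gives $R_j^{-2}\int_{\mathcal A_j}|w_j-\bar w_j|^4\lesssim\|\nabla w_j\|_{L^2(\mathcal A_j)}^4\to0$, while $R_j^{-2}\int_{\mathcal A_j}e^{2C|v_j|}\lesssim1$ by \eqref{MT}. So \eqref{ann} holds for $Z_j'$ as well. Consequently the exterior of $B_{R_j}$ contributes $E(Z_j')+o(1)$ to the energy and $P(Z_j')+o(1)$ to the momentum.

\emph{Step 4: conclusion.} Let $L,E',P'$ be the limits of $L_j,E(Z_j'),P(Z_j')$. We have shown that
$$
e(\mu)\geq E(Z)+L+E',\qquad\mu\leq P(Z)+L+P' .
$$
By subadditivity and \eqref{lower},
$$
e(\mu)=m(\mu)\leq m(P(Z))+m(L)+m(P')\leq m(P(Z))+L+E' .
$$
Thus $E(Z)\leq m(P(Z))$. As $Z\neq0$, \eqref{lower} forces $P(Z)\geq\mu$. It follows that $Z\in\Gcal_\mu$ and $L=E'=0$. The convergence is now strong on $B_{R_j}$ because $L=0$, on $\mathcal A_j$ by \eqref{ann}, and outside $B_{2R_j}$ by \eqref{coer} applied to $Z_j'$.
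\end{proof}

In particular $\Gcal_\mu$ is nonempty and compact modulo translations. Its elements have $v\neq0$ by \eqref{key}.

\section{Speed and regularity of the minimizers}
Let $Z\in\Gcal_\mu$. In Case T we assume that $\mu$ is small. In Case H we first assume that $v$ and $\dot v$ take values in a fixed line, and vary $Z$ within the corresponding copy of $\HH^2$. This assumption is removed in Subsection \ref{subsec-red}.

\subsection{The speed}
Let $\mathcal U(\psi)=E(\psi,0)$, $\Omega=\int\omega(\psi_x)$ and $I=\|\bB\|_2^2>0$. The constraint reads $-\int\bA\cdot\bB\geq\mu+a_0\Omega$. Its right-hand side is positive, since $a_0=0$ in Case H and $|\Omega|\lesssim\mu^{3/2}$ in Case T. Minimizing first in $\bA$, we find
$$
\dot\psi=-c\psi_x,\qquad c=\frac{\mu+a_0\Omega}I>0,\qquad P(Z)=\mu ,
$$
and $\psi$ is a local minimizer of $\mathcal U+(\mu+a_0\Omega)^2/(2I)$. The first variation of this functional is that of $\mathcal U+ca_0\Omega-\frac12c^2I$ with $c$ held fixed. Taking the dilation in $y$ as the variation, we get
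$$
\|\bC\|_2^2=\mathcal U+ca_0\Omega-\tfrac12c^2I=e(\mu)-c\mu .
$$
Together with Lemmas \ref{lem-basic} and \ref{lem-e}, this shows that
\begin{equation}\label{speed}
0<c\leq e(\mu)/\mu<1,
\end{equation}
and that for small $\mu$
\begin{equation}\label{speed2}
\mu-e(\mu)\simeq\mu^3,\qquad D\lesssim\mu^3,\qquad1-c=\frac{\mu-e(\mu)+\|\bC\|_2^2}{\mu}\simeq\mu^2 .
\end{equation}

Let $k=(1-c^2)^{-1/2}$ and $\Psi(\xi,y)=(W,V)(\xi,y)=\psi(\xi/k,y)$. Then $\Psi$ is a critical point of
\begin{equation}\label{action}
\int\Big(\tfrac12|\nabla\Psi|_h^2+\tfrac\rho2(F-1)+k(a_1+ca_0)\,\omega(\Psi_\xi)\Big)d\xi\,dy .
\end{equation}
Differentiation is justified by dominated convergence for the following variations $\zeta=(\zeta^1,\zeta')$. In Case H we take $\zeta\in C_c^\infty$, and use $|F'|\leq2F$. In Case T we take $\zeta\in H^1$ with $\zeta'\in L^\infty$, and use \eqref{trunc}. The integrand of \eqref{action} is the negative of \eqref{lag}, evaluated on functions of $(x-ct,y)$. So a smooth critical point defines, through \eqref{sol}, a wave map into the model metric.

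\subsection{Regularity in Case H}
With $U=k\xi+W$, the Euler--Lagrange equations are
\begin{equation}\label{EL}
\operatorname{div}(\cosh^2V\,\nabla U)=0,\qquad\Delta V=\sinh V\cosh V\,\big(|\nabla U|^2-k^2+1\big).
\end{equation}
The right-hand side of the second equation is in $L^1_{loc}$. Kato's inequality gives $\Delta|V|\geq-k^2e^{2|V|}$. By \eqref{MT}, $e^{2|V|}$ is uniformly bounded in $L^2$ on unit discs. On each such disc, $|V|$ is therefore the sum of a subharmonic function and a uniformly bounded Newtonian potential. The mean value inequality gives $V\in L^\infty$.

The first equation is now uniformly elliptic, so $\nabla U\in L^q_{loc}$ for some $q>2$ by Meyers' theorem \cite{Me}. Then $V\in W^{2,q/2}_{loc}$ is H\"older continuous. Applying Schauder estimates alternately to the two equations, we find that $\Psi$ is smooth.

\subsection{Reduction to the hyperbolic plane}\label{subsec-red}
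Let $Z\in\Gcal_\mu$ be arbitrary in Case H. Define $Z^\flat$ by replacing $(v,\dot v)$ with $(|v|\bn,(\dot v\cdot v/|v|)\bn)$, where $\bn$ is a fixed unit vector and $v/|v|:=0$ on $\{v=0\}$. Let $E_{\rm ang}\geq0$ be the energy of the discarded components of $(\dot v,\nabla v)$. Then
$$
E(Z^\flat)=e(\mu)-E_{\rm ang},\qquad P(Z^\flat)\geq\mu-E_{\rm ang}.
$$
By \eqref{lower}, $(1-\Lambda)E_{\rm ang}\leq0$. So $E_{\rm ang}=0$ and $Z^\flat\in\Gcal_\mu$. The previous subsection shows that $|v|$ is smooth, and the strong maximum principle in \eqref{EL} gives $|v|>0$. Now $E_{\rm ang}=0$ means that $v/|v|$ is constant and that $\dot v$ is parallel to $v$, as we had assumed.

\subsection{Regularity and amplitude in Case T}
We must show that the minimizer does not see the truncation. By \eqref{speed2}, $k\simeq\mu^{-1}$ and
\begin{equation}\label{rest}
\|\nabla\Psi\|_2^2+\|V\|_2^2\lesssim k^{-1}\mu+kD\lesssim\mu^2 .
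\end{equation}
After an integration by parts in the last term of \eqref{action}, the Euler--Lagrange equation reads
\begin{equation}\label{weak}
\int\Big(h(\nabla\Psi,\nabla\zeta)+\tfrac12(\zeta'\cdot\del_vh)(\nabla\Psi,\nabla\Psi)\Big)=\int f\cdot\zeta,\qquad|f|\lesssim|V|\big(1+k|\nabla\Psi|\big),
\end{equation}
with $f=0$ where $|V|\geq2\eta$. By \eqref{rest}, $\|f\|_{L^{4/3}}\lesssim\mu$ on every disc of radius $2$.

First let $\zeta$ have the single nonzero component $\zeta^j=\min((\pm V^j-2\eta)_+,1)$, with $j\geq2$. Then \eqref{weak} reduces to $\int|\nabla\zeta^j|^2=0$. Hence $|V^j|\leq2\eta$.

Next we use hole filling. Fix a centre, let $\Phi(s)=\int_{B_s}|\nabla\Psi|^2$, and let $s\leq1$. Take $\zeta=\chi^2(\Psi-\bar\Psi)$, where $\chi$ is a cut-off between $B_s$ and $B_{2s}$ and $\bar\Psi$ is the mean on $B_{2s}\setminus B_s$. By \eqref{trunc}, the second term in \eqref{weak} is at most $C\eta^2\int\chi^2|\nabla\Psi|^2$ with $C$ independent of $\eta$, so it can be absorbed. The Poincar\'e and Sobolev inequalities then give
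$$
\Phi(s)\leq C\big(\Phi(2s)-\Phi(s)\big)+C\mu\|\Psi-\bar\Psi\|_{L^4(B_{2s})}\leq C\big(\Phi(2s)-\Phi(s)\big)+C\mu^2s^{1/2}.
$$
Thus $\Phi(s)\leq\frac C{C+1}\Phi(2s)+\mu^2s^{1/2}$. By iteration, $\Phi(s)\lesssim\mu^2s^{2\beta}$ for some $\beta>0$, uniformly in the centre. By Morrey's lemma, the $C^\beta$ seminorm of $\Psi$ on unit discs is $O(\mu)$. With \eqref{rest} we obtain $\|V\|_\infty\lesssim\mu$, which is less than $\eta$ for small $\mu$.

Finally, replacing $\zeta$ by $h^{-1}\zeta$ turns \eqref{weak} into a system $\Delta\Psi=g(\Psi,\nabla\Psi)$, with $g$ smooth and at most quadratic in $\nabla\Psi$. H\"older continuous weak solutions of such systems are smooth \cite[Chapter VI]{Gi}.

\section{Conclusion of the proofs}
\subsection{Proof of Theorem \ref{thm-small}}
Take $Z\in\Gcal_\mu$ in Case T. It is smooth and takes values in $\{|v|<\eta\}$, where the model metric is the original one. So \eqref{sol} is a solitary wave in $N$. The estimates are \eqref{coer}, \eqref{speed2} and the amplitude bound just proved. \qed

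\subsection{Proof of Theorem \ref{thm-hyp}}
In (1), only the bound for large $\mu$ remains. Choose $w\in C_c^\infty$ with $w=-x$ on $B_1$, and $v=(\log\mu)V\bn$ with $V\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Then
$$
\mathcal U=\frac12\int\big(|\nabla v|^2+F|\nabla(x+w)|^2-2w_x-1\big)\lesssim\log^2\mu,\qquad I\geq\int_{B_{1/2}}F\gtrsim\mu^2 .
$$
So $e(\mu)\leq\mathcal U+\mu^2/(2I)\lesssim\log^2\mu$, and we apply \eqref{speed}.

For (2), we use the theorem of Sterbenz and Tataru \cite{ST} that smooth data for wave maps $\RR^{1+2}\to\HH^n$ have global smooth solutions. By finite speed of propagation, no condition at spatial infinity is needed. The quantities $E$ and $P$ are conserved by Lemma \ref{lem-cons}. If stability failed, there would be solutions $Z_j(t)$ and times $t_j$ with
$$
\dist(Z_j(0),\Gcal_\mu)\to0,\qquad\dist(Z_j(t_j),\Gcal_\mu)\geq\vep .
$$
Since $\Gcal_\mu$ is compact modulo translations, $E(Z_j)\to e(\mu)$ and $P(Z_j)\to\mu$. This contradicts Proposition \ref{prop-comp} applied to $Z_j(t_j)$.

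Finally, let $Z\in\Gcal_\mu$. As $v$ is bounded, it is a limit in $H^1$ of uniformly bounded test functions. In $\RR^2$, $\nabla w$ is a limit in $L^2$ of gradients of test functions, and $\dot\psi$ is a limit in $L^2$ of test functions. So $Z$ is a limit in $\Xcal$ of smooth compactly supported data. \qed

\subsection{Maps of higher rank}

\begin{corollary}\label{cor-sym}
Let $\varphi$ be a totally geodesic map of any rank from $\RR^{1+2}$ to a Riemannian symmetric space. Suppose that the mass operator
$$
R(\cdot,\varphi_t)\varphi_t-R(\cdot,\varphi_x)\varphi_x-R(\cdot,\varphi_y)\varphi_y
$$
has a positive eigenvalue. Then $\varphi$ carries solitary waves of arbitrarily small energy, lying in a totally geodesic submanifold which is locally the product of a flat factor and a surface.
\end{corollary}
\begin{proof}
The vectors $\del_\alpha\varphi$ are parallel, so $R(\del_\alpha\varphi,\del_{\alpha'}\varphi)\del_{\alpha''}\varphi=0$. They therefore lie in a maximal abelian subspace $\mathfrak a$. The mass operator vanishes on $\mathfrak a$ and is scalar on each root space. Choose a root vector $\bn$ with positive eigenvalue. Then $\mathfrak a\oplus\RR\bn$ is a Lie triple system, tangent to a totally geodesic immersion of $\RR^{\dim\mathfrak a-1}\times\Sigma$, where $\Sigma$ is a surface of constant nonzero curvature \cite{He}. The map $\varphi$ factors through this immersion as the product of a linear map and a linearly stable map $\gamma\circ\ell$ into $\Sigma$. We apply Theorem \ref{thm-small} to the second factor.
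\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} L.~E. Abbrescia, Y.~Chen, Global stability of some totally geodesic wave maps, J. Differential Equations 284 (2021).
\bibitem{BGS} F.~B\'ethuel, P.~Gravejat, J.-C. Saut, Travelling waves for the Gross--Pitaevskii equation II, Comm. Math. Phys. 285 (2009).
\bibitem{CL} T.~Cazenave, P.-L. Lions, Orbital stability of standing waves for some nonlinear Schr\"odinger equations, Comm. Math. Phys. 85 (1982).
\bibitem{CM} D.~Chiron, M.~Mari\c s, Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity, II, arXiv:1203.1912.
\bibitem{CH} P.-H. Chung, D.~Han, Nonscattering relative solitary waves below $4\pi$ for two-dimensional Schr\"odinger maps, arXiv:2612.05966.
\bibitem{Co} S.~Coleman, Q-balls, Nuclear Phys. B 262 (1985).
\bibitem{DW} S.~Dong, Z.~Wyatt, Stability of some two dimensional wave maps: a wave--Klein-Gordon model, arXiv:2103.05318.
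\bibitem{DM} S.~Duan, Y.~Ma, Global solutions of wave-Klein-Gordon system in two spatial dimensions with strong couplings in divergence form, SIAM J. Math. Anal. 54 (2022).
\bibitem{DMZ} S.~Duan, Y.~Ma, W.~Zhang, Nonlinear stability of a type of totally geodesic wave maps in non-isotropic manifolds, arXiv:2204.12525.
\bibitem{Gi} M.~Giaquinta, Multiple integrals in the calculus of variations and nonlinear elliptic systems, Princeton University Press, 1983.
\bibitem{He} S.~Helgason, Differential geometry, Lie groups, and symmetric spaces, Academic Press, 1978.
\bibitem{IS} M.~Ikeda, M.~Sobajima, Sharp upper bound for lifespan of solutions to some critical semilinear parabolic, dispersive and hyperbolic equations via a test function method, Nonlinear Anal. 182 (2019).
\bibitem{IW} M.~Ikeda, Y.~Wakasugi, Small-data blow-up of $L^2$-solution for the nonlinear Schr\"odinger equation without gauge invariance, Differential Integral Equations 26 (2013).
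\bibitem{JLW} R.~Juneman, Z.~Li, J.~Wei, Finite-energy travelling waves for the easy-plane Landau-Lifshitz equation, arXiv:2610.41470.
\bibitem{KS} J.~Krieger, W.~Schlag, Concentration compactness for critical wave maps, European Mathematical Society, 2012.
\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).
\bibitem{Me} N.~G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963).
\bibitem{NY} T.~Nishitani, K.~Yagdjian, Parametric resonance in wave maps, arXiv:1104.2883.
\bibitem{No} K.~Nomizu, On local and global existence of Killing vector fields, Ann. of Math. 72 (1960).
\bibitem{Oz} T.~Ozawa, On critical cases of Sobolev's inequalities, J. Funct. Anal. 127 (1995).
\bibitem{ST} J.~Sterbenz, D.~Tataru, Regularity of wave-maps in dimension $2+1$, Comm. Math. Phys. 298 (2010).
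\bibitem{Tao} T.~Tao, Global regularity of wave maps II. Small energy in two dimensions, Comm. Math. Phys. 224 (2001).
\bibitem{Tat} D.~Tataru, Rough solutions for the wave maps equation, Amer. J. Math. 127 (2005).
\bibitem{We} X.~Wei, Non-scattering Schr\"odinger maps below the harmonic-map energy, arXiv:2612.00980.
\bibitem{Zh} Q.~S. Zhang, A blow-up result for a nonlinear wave equation with damping: the critical case, C. R. Acad. Sci. Paris S\'er. I 333 (2001).
\end{thebibliography}
\end{document}
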